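\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\MCG}{\mathrm{Mod}(\Sigma_g)}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}

\title[Two commutators generate the mapping class group]
{Two commutators generate the mapping class group in every genus at least three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that two commutators suffice to generate the mapping class group of a closed orientable surface of genus at least three. Baykur and Korkmaz proved this in genus at least five, and used three commutators in genus three and four.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma_g$ be a closed connected oriented surface of genus $g$. For $g\geq 3$, its mapping class group $\MCG$ is generated by commutators \cite{Powell}. Baykur and Korkmaz \cite{BK} showed that three commutators are always enough, and that two are enough once $g\geq 5$. We give a simpler proof of their theorem, which also settles the two lowest genera:

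\begin{theorem}\label{thm:main}
For every $g\geq 3$, there are two commutators which generate $\MCG$.
\end{theorem}

Neither number can be lowered: the group is not cyclic, and it has nontrivial abelianization for $g=1,2$. To our knowledge, the cases $g=3,4$ are new. Passing to the action on $H_1(\Sigma_g;\Z)$, which maps $\MCG$ onto the integral symplectic group, we get:

\begin{corollary}
For every $g\geq 3$, there are two commutators which generate $\mathrm{Sp}(2g,\Z)$.
\end{corollary}

Wajnryb \cite{Wajnryb} was the first to generate $\MCG$ by two elements, one of them of the form $t_at_b^{-1}$. Other generating pairs include two torsion elements \cite{Korkmaz} and two pseudo-Anosov elements \cite{HM}. The commutator generators of \cite{BK} consist of a periodic map and one or two products of Dehn twists. That proof expresses certain symmetries of the surface as commutators, and then establishes generation separately for odd $g\geq 5$, even $g\geq 6$, $g=3$ and $g=4$.

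Our proof uses no periodic maps and treats all $g\geq 3$ at once. In the notation of Figure~\ref{fig:curves}, with capital letters for Dehn twists, the generators are
\[
F=(A_1B_2B_3\cdots B_g)(B_1A_2C_2C_3\cdots C_{g-1})^{-1}
\quad\text{and}\quad
G=A_gC_1^{-1}.
\]
We show that $F$, $G$ and the twist $C_1$ generate $\MCG$, and that $C_1$ normalizes $\langle F,G\rangle$. As a perfect group has no nontrivial cyclic quotient, $C_1$ can then be dropped.

Several ingredients have precedents. The way we recognize commutators is the one used for products of twists in \cite{BK}. Hirose and Monden \cite[Section~3]{HM} remove twists one at a time from an alternating product along a chain. Lemma~\ref{lem:three} adapts their argument to a tree, where it becomes the zero forcing rule of graph theory \cite{AIM}. The use of the braid relation to cancel twists in Lemma~\ref{lem:normal} is a variant of a device from \cite{KorkmazInv, BK}. Perfectness plays a similar closing role in the work of Lanier and Margalit on normal generators \cite{LM}.

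Section~\ref{sec:prelim} recalls the two classical theorems we need, and Section~\ref{sec:comm} writes $F$ and $G$ as commutators. We prove that they generate in Section~\ref{sec:gen}, and conclude in Section~\ref{sec:final}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $g\geq 3$, and $\MCG$ is the group of isotopy classes of orientation-preserving diffeomorphisms of $\Sigma_g$. Curves are simple, closed, unoriented and taken up to isotopy. The right-handed Dehn twist $t_u$ about a curve $u$ is also written $U$. Maps are composed from right to left, and $[\phi,\psi]=\phi\psi\phi^{-1}\psi^{-1}$.

The following facts \cite[Chapter~3]{FM} will be used freely:
\begin{itemize}
\item $\phi\, t_u\,\phi^{-1}=t_{\phi(u)}$ for all $\phi\in\MCG$;
\item if $u$ and $v$ are disjoint, then $V(u)=u$ and $UV=VU$;
\item if $u$ and $v$ meet transversely once, then $V^{-1}(u)=U(v)$ and $UVU=VUV$.
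\end{itemize}

Let $a_i,b_i$ $(1\leq i\leq g)$ and $c_i$ $(1\leq i\leq g-1)$ be the standard curves of Figure~\ref{fig:curves}. The curve $a_i$ meets $b_i$ once, the curve $c_i$ meets each of $b_i$ and $b_{i+1}$ once, and all other pairs are disjoint. With suitable orientations, the classes $[a_i],[b_i]$ form a basis of $H_1(\Sigma_g;\Z)$, and $[c_i]=[a_i]-[a_{i+1}]$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\draw[very thick, rounded corners=26pt] (0,-1.3) rectangle (12.4,1.3);
\foreach \s in {1.8,4.2,6.6,10.6}{
  \draw[very thick] (\s,0) circle (0.35);
  \draw (\s,0) circle (0.6);
  \draw (\s,0.35) to[bend left=35] (\s,1.3);
  \draw[dashed] (\s,0.35) to[bend right=35] (\s,1.3);
}
\foreach \s in {1.8,4.2}{
  \draw (\s+0.35,0) to[bend right=20] (\s+2.05,0);
  \draw[dashed] (\s+0.35,0) to[bend left=20] (\s+2.05,0);
}
\draw (6.95,0) to[bend right=10] (7.8,-0.17);
\draw[dashed] (6.95,0) to[bend left=10] (7.8,0.17);
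\draw (9.3,-0.17) to[bend right=10] (10.25,0);
\draw[dashed] (9.3,0.17) to[bend left=10] (10.25,0);
\node at (8.55,0) {$\cdots$};
\node at (1.8,1.6) {$a_1$};  \node at (4.2,1.6) {$a_2$};
\node at (6.6,1.6) {$a_3$};  \node at (10.6,1.6) {$a_g$};
\node at (1.8,-0.95) {$b_1$}; \node at (4.2,-0.95) {$b_2$};
\node at (6.6,-0.95) {$b_3$}; \node at (10.6,-0.95) {$b_g$};
\node at (3,-0.5) {$c_1$}; \node at (5.4,-0.5) {$c_2$};
\node at (9.45,-0.5) {$c_{g-1}$};
\end{tikzpicture}
\caption{The standard curves on $\Sigma_g$.}
\label{fig:curves}
\end{figure}

\begin{theorem}[Humphries \cite{Humphries}]\label{thm:H}
The twists $A_1$, $A_2$, $B_1,\ldots,B_g$ and $C_1,\ldots,C_{g-1}$ generate $\MCG$.
\end{theorem}

\begin{theorem}[Powell \cite{Powell}]\label{thm:P}
For $g\geq 3$, the abelianization of $\MCG$ is trivial.
\end{theorem}

We recall Harer's short proof of the latter \cite[Section~5.1]{FM}. Twists about nonseparating curves are conjugate, so by Theorem~\ref{thm:H} their common class $\tau$ generates the abelianization. For $g\geq 3$ there is a lantern relation whose seven curves are all nonseparating, and it gives $4\tau=3\tau$.

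\section{Products of Dehn twists as commutators}\label{sec:comm}

Each of the families
\[
\cP=\{a_1,b_2,b_3,\ldots,b_g\}
\quad\text{and}\quad
\cQ=\{b_1,a_2,c_2,c_3,\ldots,c_{g-1}\}
\]
consists of $g$ pairwise disjoint curves. Let $P$ and $Q$ be the products of the twists about the curves of $\cP$ and $\cQ$, respectively. The two elements from the introduction are then
\[
F=PQ^{-1}\quad\text{and}\quad G=A_gC_1^{-1}.
\]

\begin{proposition}\label{prop:comm}
Both $F$ and $G$ are commutators in $\MCG$.
\end{proposition}

\begin{proof}
The curves of $\cP$ are linearly independent in homology, and so are those of $\cQ$. Cutting $\Sigma_g$ along either family therefore leaves a connected surface, namely a sphere with $2g$ holes. By the change of coordinates principle \cite[Section~1.3]{FM}, some $\phi\in\MCG$ carries $\cP$ to $\cQ$. Then $Q=\phi P\phi^{-1}$, and so $F=[P,\phi]$. Since $a_g$ and $c_1$ are nonseparating, there is also $\psi\in\MCG$ with $\psi(a_g)=c_1$, and $G=[A_g,\psi]$.
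\end{proof}

\section{Two generating sets for the mapping class group}\label{sec:gen}

From now on we need only the curves of $\cP\cup\cQ\cup\{c_1,a_g\}$, which include all the curves in Theorem~\ref{thm:H}. They are the vertices of the tree in Figure~\ref{fig:tree}, in which neighbors meet once and all other pairs are disjoint.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.15,
  pv/.style={circle,draw,fill=black,inner sep=2.4pt},
  qv/.style={circle,draw,fill=white,inner sep=2.4pt},
  sv/.style={rectangle,draw,fill=gray!50,inner sep=3.2pt}]
\draw (0,0)--(5.5,0);
\draw (6.5,0)--(9,0);
\draw (3,0)--(3,0.9);
\node at (6,0) {$\cdots$};
\node[pv,label=below:{$a_1$}] at (0,0) {};
\node[qv,label=below:{$b_1$}] at (1,0) {};
\node[sv,label=below:{$c_1$}] at (2,0) {};
\node[pv,label=below:{$b_2$}] at (3,0) {};
\node[qv,label=right:{$a_2$}] at (3,0.9) {};
\node[qv,label=below:{$c_2$}] at (4,0) {};
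\node[pv,label=below:{$b_3$}] at (5,0) {};
\node[qv,label=below:{$c_{g-1}$}] at (7,0) {};
\node[pv,label=below:{$b_g$}] at (8,0) {};
\node[sv,label=below:{$a_g$}] at (9,0) {};
\end{tikzpicture}
\caption{The curves of $\cP$ (black), of $\cQ$ (white), and the two curves of $G$ (squares).}
\label{fig:tree}
\end{figure}

\begin{lemma}\label{lem:three}
The elements $F$, $G$ and $C_1$ generate $\MCG$.
\end{lemma}

\begin{proof}
Let $K=\langle F,G,C_1\rangle$. Call a vertex of the tree \emph{good} if its twist lies in $K$. The vertex $c_1$ is good, and so is $a_g$, because $A_g=GC_1$. We claim:

\smallskip
\noindent\emph{If a vertex $u$ is good, and every neighbor of $u$ other than a given neighbor $v$ is good, then $v$ is good.}
\smallskip

Suppose that $v$ is not good, so that $v\in\cP\cup\cQ$. Write $P=P_1P_0$ and $Q=Q_1Q_0$, where $P_1,Q_1$ collect the twists about good vertices and $P_0,Q_0$ collect the rest. Then $K$ contains
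\[
P_1^{-1}FQ_1=P_0Q_0^{-1}
\]
and its inverse $Q_0P_0^{-1}$. Every twist in $P_0$ or $Q_0$ other than $V$ fixes $u$. Hence $P_0Q_0^{-1}(u)=V(u)$ if $v\in\cP$, and $Q_0P_0^{-1}(u)=V(u)$ if $v\in\cQ$. In both cases $VUV^{-1}\in K$. The braid relation now gives $V=U(VUV^{-1})U^{-1}\in K$. This contradiction proves the claim.

Starting at $a_g$ and moving left, the claim shows in turn that
\[
b_g,\ c_{g-1},\ b_{g-1},\ \ldots,\ c_2,\ b_2
\]
are good. Since $c_1$ and $c_2$ are good, the claim with $u=b_2$ gives $a_2$. With $u=c_1$ it gives $b_1$, and with $u=b_1$ it gives $a_1$. Thus all vertices are good, and $K=\MCG$ by Theorem~\ref{thm:H}.
\end{proof}

\begin{lemma}\label{lem:normal}
The twist $C_1$ normalizes the subgroup $\Gamma=\langle F,G\rangle$.
\end{lemma}

\begin{proof}
Put $\theta=PA_gC_1$. Since $g\geq 3$, the curve $a_g$ is disjoint from $b_1$ and $b_2$, and the curve $c_1$ is disjoint from $b_g$. Reading off the neighbors of $a_g$ and $c_1$ from Figure~\ref{fig:tree}, we find
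\begin{align*}
\theta(b_g)&=PA_g(b_g)=PB_g^{-1}(a_g)=PP^{-1}(a_g)=a_g,\\
\theta(b_2)&=PC_1(b_2)=PB_2^{-1}(c_1)=PP^{-1}(c_1)=c_1,\\
\theta(a_g)&=P(a_g)=PQ^{-1}(a_g)=F(a_g),\\
\theta(b_1)&=PC_1(b_1)=PB_1^{-1}(c_1)=PQ^{-1}(c_1)=F(c_1).
\end{align*}
So the elements $G$ and $H=FGF^{-1}$ of $\Gamma$ can be written as
\[
G=\theta\,(B_gB_2^{-1})\,\theta^{-1}
\quad\text{and}\quad
H=\theta\,(A_gB_1^{-1})\,\theta^{-1}.
\]
Each of $B_1$ and $B_2$ commutes with all four twists $A_g,B_g,B_1,B_2$. Therefore
\begin{align*}
GHG&=\theta\,(B_gA_gB_g)\,B_1^{-1}B_2^{-2}\,\theta^{-1},\\
HGH&=\theta\,(A_gB_gA_g)\,B_1^{-2}B_2^{-1}\,\theta^{-1},
\end{align*}
and by the braid relation $\Gamma$ contains
\[
W=(GHG)(HGH)^{-1}=\theta\,(B_1B_2^{-1})\,\theta^{-1}.
\]

Set $D=FC_1F^{-1}$. As $D=\theta B_1\theta^{-1}$ and $C_1=\theta B_2\theta^{-1}$, these two twists commute, and $W=C_1^{-1}D$. It follows that
\[
C_1^{-1}FC_1=C_1^{-1}DF=WF
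\quad\text{and}\quad
C_1FC_1^{-1}=C_1D^{-1}F=W^{-1}F
\]
both lie in $\Gamma$. Finally, $C_1$ commutes with $G$. Hence $C_1\Gamma C_1^{-1}=\Gamma$.
\end{proof}

\begin{theorem}\label{thm:two}
For $g\geq 3$, the elements $F$ and $G$ generate $\MCG$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:three}, $\MCG$ is generated by $\Gamma=\langle F,G\rangle$ and $C_1$. By Lemma~\ref{lem:normal}, $\Gamma$ is therefore a normal subgroup, and the quotient $\MCG/\Gamma$ is cyclic, generated by the image of $C_1$. This quotient is trivial by Theorem~\ref{thm:P}.
\end{proof}

\section{Proof of the main theorem}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $g\geq 3$. The elements $F$ and $G$ generate $\MCG$ by Theorem~\ref{thm:two}, and each of them is a commutator by Proposition~\ref{prop:comm}.
\end{proof}

\end{document}
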